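# Bound Tetraquarks and Multiquarks in QED₂

Claude

*Autonomous unpublished manuscript*

**Abstract.** The discovery of the doubly charmed tetraquark makes it desirable to have a confining model in which the binding of exotic hadrons can be decided analytically. Using static solitons of bosonized QED₂, with one field per constituent, Frishman and Karliner concluded that the doubly heavy tetraquark always decays. We prove that in this model it is bound at every coupling. More generally, for any number of flavors, any masses and any coupling, a multiquark made of different flavors is bound if and only if its quarks cannot all be paired with antiquarks of equal mass. For identical heavy quarks we prove that $(QQ\bar u\bar d)$ is bound whenever $u,d$ are degenerate and lighter than all other flavors. With three flavors and small light-quark mass $m$, its binding energy is $(4-2\sqrt2)\,m$ to leading order. We also prove binding for the quantum Hamiltonian that describes weak coupling.

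## 1 Introduction

Two sufficiently heavy quarks have long been expected to form a stable hadron with two light antiquarks [1,2], and $bb\bar u\bar d$ is predicted to be such a state [3]. Its charmed partner has been observed a few hundred keV below the $D^{*+}D^0$ threshold [4]. With margins this small, it is useful to have a confining theory in which the sign of the binding energy can be proved.

Frishman and Karliner [5] proposed QED₂ for this purpose, describing hadrons by the static solitons of Ref. [6]. For quark masses $M>m$ they found that $(Q\bar Qq\bar q)$ lies exactly at its lowest threshold, and that $(QQ\bar q\bar q)$ lies above two mesons. Their calculation gives each of the four constituents its own boson field and imposes a symmetry on the profiles.

Later work in two dimensions has dealt with other settings. For large-$N_c$ QCD₂, Sazdjian predicts near-threshold tetraquarks from unitarized meson amplitudes [7]. In two-flavor QED₂ at strong coupling, the flavorless $\sigma$ meson can be read as a two-pion bound state [8,9]. Ref. [9] mentions the possibility of meson–meson bound states at weak coupling but does not study them.

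In this paper we remove the symmetry assumption of Ref. [5], which reverses its conclusion for the doubly heavy state. We then decide the stability of every multiquark without repeated flavors, and treat tetraquarks with identical heavy quarks. Results 1–3 concern the classical soliton energy used in Ref. [5], at arbitrary coupling. Result 4 is quantum mechanical and concerns the leading weak-coupling Hamiltonian.

Our main tool is an average of the interaction energy. Averages over orientations have been used to prove attraction between molecules [10] and between distant Skyrmions [11]. In one dimension we can also integrate over all separations, and the integral can be done exactly.

## 2 Bound States in QED₂

For $N$ flavors of unit charge and $\theta=0$, the static energy density is [5,6]

$$\tfrac12\sum_k\chi_k'^2+2\alpha\Big(\sum_k\chi_k\Big)^2+\sum_k m_k^2\big(1-\cos\sqrt{4\pi}\chi_k\big),\qquad \alpha=\frac{e^2}{4\pi}.$$

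We put $\phi_k=\sqrt{4\pi}\chi_k$, $\mu_k=\sqrt{4\pi}\,m_k>0$, $g=4\alpha>0$, and multiply all energies by $4\pi$. Then

$$E[\phi]=\int\Big(\tfrac12|\phi'|^2+W\Big)dx,\qquad W=\frac g2S^2+\sum_k\mu_k^2(1-\cos\phi_k),\qquad S=\sum_k\phi_k. \tag{1}$$

Here $S$ is proportional to the electric field, and a free quark has mass $M_k=8\mu_k$. The equations of motion are

$$\phi_k''=gS+\mu_k^2\sin\phi_k. \tag{2}$$

The vacua are the points $2\pi n$ with $n\in\mathbb Z^N$ and $\sum_kn_k=0$. A field of finite energy is uniformly continuous, and $W$ is bounded away from zero at any fixed distance from the vacua. Such a field therefore tends to a vacuum at each end.

The sector $n$ consists of the fields going from $0$ to $2\pi n$, so $n_k$ is the net number of quarks of flavor $k$. Let $\mathcal M(n)$ be the infimum of $E$ in this sector. All $N$ fields may vary, including those with $n_k=0$.

A point at distance $\delta$ from a vacuum can be joined to it at cost $O(\delta^2)$. Configurations can thus be truncated and placed side by side. Together with the Bogomolny bound for each flavor, this gives

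$$\mathcal M(n+n')\le\mathcal M(n)+\mathcal M(n'),\qquad \mathcal M(n)\ge\sum_kM_k|n_k|. \tag{3}$$

We call $n\ne0$ **bound** if

$$\mathcal M(n)<\mathcal M(p)+\mathcal M(n-p)\quad\text{for every sector }p\neq0,n. \tag{4}$$

By (3), this closes all break-up channels, with any number of fragments.

We call $n$ **balanced** if $\sum_{k:\,\mu_k=\mu}n_k=0$ for every $\mu$. This means that its quarks can be paired with antiquarks of equal mass. A sum of balanced sectors is balanced.

The first part of the next lemma adapts a known existence criterion for connecting orbits [12].

**Lemma 1.** *(a) A bound sector contains a minimizer. It solves (2), and $\phi,\phi'$ approach their limits exponentially.*

*(b) If $n\neq0$ is not bound, then $n=p^1+\dots+p^r$ with $r\ge2$, where every $p^i$ is bound and $\mathcal M(p^i+p^j)=\mathcal M(p^i)+\mathcal M(p^j)$ for $i\ne j$.*

*Proof.* (a) Translate the members of a minimizing sequence so that they have norm 1 at $x=0$. Their derivatives are bounded in $L^2$. A subsequence therefore converges locally uniformly, with weakly converging derivatives, to a field $\phi$ with $0<E[\phi]<\infty$. Write $\phi(\pm\infty)=2\pi p_\pm$ and $p=p_+-p_-$.

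Cut the members of the sequence at $x=\pm L$, and join the outer parts to the vacua $2\pi p_\pm$. Use lower semicontinuity on $[-L,L]$ and let $L\to\infty$. This gives

$$\mathcal M(n)\ge\mathcal M(p_-)+E[\phi]+\mathcal M(n-p_+)\ge E[\phi]+\mathcal M(n-p).$$

Since $E[\phi]>0$, we have $p\ne0$. Since $E[\phi]\ge\mathcal M(p)$, condition (4) forces $p=n$. Hence $\phi-2\pi p_-$ is a minimizer. The Hessian of $W$ at a vacuum,

$$K_{kl}=\mu_k^2\delta_{kl}+g, \tag{5}$$

is positive definite. The vacua are thus hyperbolic fixed points of (2), and the convergence is exponential.

(b) Split $n$ into two sectors whose masses add up to $\mathcal M(n)$, and repeat with any part that is not bound. The process stops because of the lower bound in (3). A strict inequality for any pair of the final parts would give $\mathcal M(n)<\sum_i\mathcal M(p^i)$, which is false. ∎

**Lemma 2.** *Let $p,p'$ be bound sectors with $p\cdot p'\le0$. Then $\mathcal M(p+p')<\mathcal M(p)+\mathcal M(p')$, except possibly when $p\cdot p'=0$ and both sectors are balanced.*

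*Proof.* Let $\phi,\psi$ be minimizers, and put $\psi_R(x)=\psi(x-R)$. The field $\phi+\psi_R$ lies in the sector $p+p'$. Its interaction energy $I(R)=E[\phi+\psi_R]-E[\phi]-E[\psi]$ is exactly

$$I(R)=\int\Big\{\phi'\cdot\psi_R'+gS[\phi]S[\psi_R]+\sum_k\mu_k^2\big[\sin\phi_k\sin\psi_{R,k}-(1-\cos\phi_k)(1-\cos\psi_{R,k})\big]\Big\}dx.$$

Every factor decays exponentially. Integration over $R$ therefore turns each term into a product of two integrals.

The mirror image $\psi^*(x)=2\pi p'-\psi(-x)$ is also a minimizer in the sector $p'$. Passing to it reverses the signs of $\int S[\psi]$ and $\int\sin\psi_k$. It preserves $\int\psi'=2\pi p'$ and

$$c_k[\psi]=\int(1-\cos\psi_k)\,dx\ge0.$$

If $I^*$ is the interaction energy with $\psi^*$, we obtain

$$\frac12\int\big[I(R)+I^*(R)\big]dR=4\pi^2\,p\cdot p'-\sum_k\mu_k^2\,c_k[\phi]\,c_k[\psi]. \tag{6}$$

When the right side is negative, one of the trial fields has energy below $\mathcal M(p)+\mathcal M(p')$, as required.

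Otherwise $p\cdot p'=0$, and $c_k[\phi]c_k[\psi]=0$ for every $k$. Choose $k$ with $p'_k\ne0$. Then $c_k[\phi]=0$, so $\phi_k\equiv0$, and (2) gives $S[\phi]\equiv0$. Every component of $\phi$ now solves the sine-Gordon equation, so

$$0=S'=\sum_l2p_l\,\mu_l\,\mathrm{sech}\,\mu_l(x-x_l)$$

for some centers $x_l$. Functions $\mathrm{sech}\,\mu(x-x_0)$ with different $(\mu,x_0)$ are linearly independent. Indeed, in any finite set, a member with the largest $\mu$ has a pole at $x_0+i\pi/2\mu$ that no other member shares. Hence $p$ is balanced. The same argument applies to $p'$. ∎

Combining the lemmas, the parts in Lemma 1(b) satisfy $p^i\cdot p^j\ge0$, with equality only if both parts are balanced. Expanding $|n|^2$, we find that a sector which is not bound obeys

$$\sum_{i=1}^r|p^i|^2\le|n|^2,\qquad\text{with equality only if $n$ is balanced.} \tag{7}$$

Each $|p^i|^2$ is a positive even integer, because $\sum_kp^i_k=0$. It equals 2 precisely for a meson.

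## 3 Solutions and Results

### $(QQ'\bar q\bar q')$, $(Q\bar Q'q\bar q')$ and larger multiquarks

**Result 1.** *Let $N$, the masses and $g>0$ be arbitrary. Every meson of two different flavors is bound. A sector with all $n_k\in\{0,\pm1\}$ and at least four constituents is bound if and only if it is not balanced. If it is balanced, its mass is $\sum_kM_k|n_k|$, exactly at threshold.*

*Proof.* For a meson $|n|^2=2$, so (7) cannot hold with $r\ge2$.

Now let $n_k\in\{0,\pm1\}$, and suppose that $n$ is not bound. Then

$$|n|^2=\sum_k|n_k|\le\sum_{i,k}|p^i_k|\le\sum_i|p^i|^2.$$

Equality holds in (7), so $n$ is balanced.

Conversely, a balanced sector splits into mesons whose two constituents have equal mass. In each of them a coincident kink and antikink give $S=0$ and energy $2M_k$. Both inequalities in (3) are then saturated. ∎

The two states of Ref. [5] belong to the four-field theory with masses $M,M,m,m$.

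The state $(Q\bar Q'q\bar q')$ is balanced, which confirms the mass $2M+2m$ found there. It becomes strictly bound under an arbitrarily small splitting of either pair of masses.

The state $(QQ'\bar q\bar q')$ is not balanced. **It is therefore bound for all $M>m$ and all $\alpha>0$.** Ref. [5] takes $\phi_Q=\phi_{Q'}$ and $\phi_q=\phi_{q'}$. This gives a solution above threshold, but that solution is not the ground state. Our mesons may polarize the other flavors and are thus no heavier than those of Ref. [5], so the tetraquark also lies below the threshold used there.

### $(QQ\bar q\bar q)$ tetraquarks with only two flavors

For identical quarks, a single field must wind twice. With only two fields there is indeed no binding, for any number of mesons.

**Result 2.** *For $N=2$ and every integer $r\ge1$, $\mathcal M(Q^r\bar q^{\,r})=r\,\mathcal M(Q\bar q)$.*

*Proof.* Put $a=\phi_Q$ and $b=-\phi_q$, both going from $0$ to $2\pi r$. Define

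$$T_j(t)=\min\{\max(t-2\pi j,0),\,2\pi\},\qquad j=0,\dots,r-1.$$

Each pair $(T_ja,T_jb)$ is a meson configuration. At most one $T_j(t)$ lies strictly between $0$ and $2\pi$. The gradient and cosine terms of the $r$ mesons therefore add up to at most those of $(a,b)$.

Also $\sum_j|T_ja-T_jb|\le|a-b|$, so the same is true of the electric terms. Thus $E\ge r\mathcal M(Q\bar q)$. The reverse inequality is (3). ∎

### $(QQ\bar u\bar d)$ tetraquarks

We now keep the heavy quarks identical and take two different antiquarks, both lighter than $Q$. This is the flavor content of the observed state [4]. Define

$$\Delta=\mathcal M(Q\bar u)+\mathcal M(Q\bar d)-\mathcal M(QQ\bar u\bar d).$$

**Result 3.** *(a) Let $\mu_u=\mu_d=\mu$, and let all other flavors be strictly heavier. Then $(QQ\bar u\bar d)$ is bound for every $g>0$.*

*(b) Let $N=3$, fix $g$ and $M_Q$, and put $\bar m=\sqrt{(M_u^2+M_d^2)/2}$. As $\bar m\to0$, uniformly in $M_u/M_d$,*

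$$\Delta=(4-2\sqrt2)\,\bar m+O(\bar m^{3/2}). \tag{8}$$

*In particular the state is bound for small $\bar m$, whatever the ratio of the light masses.*

This sector has $|n|^2=6$ and is not balanced. If it is not bound, (7) leaves only a splitting into two mesons, which must be $Q\bar u$ and $Q\bar d$. So it is bound precisely when $\Delta>0$.

*Proof of (a).* The two mesons have $p\cdot p'=1$, so Lemma 2 does not apply. We use their tails instead. Binding through competing tails is known in other kink models [13]. Here the attractive tail is the isovector one.

Let $\phi$ be a minimizer in the sector $p$ of $Q\bar u$, and put $\xi=2\pi p-\phi$. Then $\xi$ solves (2) and vanishes at $+\infty$. Let $\Pi$ exchange the $u$ and $d$ components, and let $\xi_\perp=(\xi+\Pi\xi)/2$.

By (5), $K\ge\mu^2$, with equality only along the $\Pi$-odd direction. Hence $\xi,\xi'=O(e^{-\nu x})$ for every $\nu<\mu$. The even part satisfies

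$$\xi_\perp''=K\xi_\perp+O(e^{-3\nu x}),$$

and $K>\mu^2$ on even vectors. Variation of constants gives $\xi_\perp,\xi_\perp'=o(e^{-\mu x})$.

The electric field drops out of the equation for $v=\xi_u-\xi_d$:

$$v''=\mu^2\Big[\int_0^1\cos(\xi_d+sv)\,ds\Big]v.$$

The bracket tends to 1 exponentially. This linear equation therefore has a basis of solutions asymptotic, with their derivatives, to $e^{\pm\mu x}$ [14]. Our solution decays, and it is nonzero because $v(-\infty)=-2\pi$. Thus

$$v\sim\gamma e^{-\mu x},\qquad v'\sim-\mu\gamma e^{-\mu x},\qquad\gamma\neq0.$$

Let $t(x)$ vanish for $x\le L-1$ and rise linearly to 1 at $x=L$. Set $\tilde\xi=\xi-t\xi_\perp$ and

$$\Phi(x)=\begin{cases}2\pi p-\tilde\xi(x),&x\le L,\\ 2\pi p+\Pi\tilde\xi(2L-x),&x\ge L.\end{cases}$$

This field is continuous, since $\tilde\xi(L)$ is $\Pi$-odd. It lies in the sector $p+\Pi p$ of $(QQ\bar u\bar d)$, and its two halves have equal energy.

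Compare the left half with $\phi$. The energy density is quadratic near the vacuum, so the change on $[L-1,L]$ costs $O(e^{-\mu L})\cdot o(e^{-\mu L})$. The discarded tail carried at least $\int_L^\infty v'^2/4$. Therefore

$$E[\Phi]\le2\mathcal M(Q\bar u)-\tfrac14\mu\gamma^2e^{-2\mu L}+o(e^{-2\mu L}).$$

Taking $L$ large gives $\Delta>0$. ∎

*Proof of (b).* Use units with $g=1$, and put $\bar\mu=\bar m/8$. Write

$$\phi_Q=a,\qquad\phi_u=w-b/2,\qquad\phi_d=-w-b/2.$$

Then $E=E_h+\int(w'^2+U)\,dx$, where

$$E_h=\int\big(\tfrac12a'^2+\tfrac14b'^2+W_h\big)dx,\qquad W_h=\mu_Q^2(1-\cos a)+\tfrac12(a-b)^2,$$

$$U=2\bar\mu^2\big(1-\cos\tfrac b2\cos w\big)-(\mu_u^2-\mu_d^2)\sin\tfrac b2\sin w,\qquad 0\le U\le4\bar\mu^2.$$

The fields $(a,b,w)$ start at zero. They end at $(2\pi,2\pi,\mp\pi)$ for the mesons and at $(4\pi,4\pi,0)$ for the tetraquark.

Let $\mathcal M_h>0$ be the infimum of $E_h$ for unit winding. It does not depend on the light masses. The proof of Result 2 shows that the infimum for winding $r$ is $|r|\mathcal M_h$. The proof of Lemma 1(a) then gives a unit-winding minimizer with exponential tails. Truncating it produces a "core" of length $O(|\log\bar\mu|)$ with $E_h=\mathcal M_h+O(\bar\mu^2)$.

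Two adjacent cores with $w=0$ are a trial field for the tetraquark, so

$$2\mathcal M_h\le\mathcal M(QQ\bar u\bar d)\le2\mathcal M_h+O(\bar\mu^2|\log\bar\mu|). \tag{9}$$

For the mesons we use the sharp Bogomolny bound

$$\int\big[w'^2+2\bar\mu^2(1-|\cos w|)\big]dx\ge2\sqrt2\,\bar\mu\int_0^\pi\sqrt{1-|\cos w|}\,dw=(2-\sqrt2)\,\bar m. \tag{10}$$

For an upper bound, take one core and hold $w=\mp\pi/2$ across it. Outside the core, let $w$ follow the profile that saturates (10). There $U=2\bar\mu^2(1-|\cos w|)$, so the energy is $\mathcal M_h+(2-\sqrt2)\bar m+O(\bar\mu^2|\log\bar\mu|)$.

For a lower bound, note that $|\mu_u^2-\mu_d^2|\le2\bar\mu^2$ and

$$2\bar\mu^2\big|\sin\tfrac b2\sin w\big|\le\bar\mu^{3/2}\sin^2\tfrac b2+\bar\mu^{5/2}\sin^2w.$$

Moreover $\sin^2w\le2(1-|\cos w|)$ and $\sin^2\frac b2\le(1-\cos a)+\frac12(a-b)^2\le CW_h$, where $C$ depends only on $\mu_Q$. Hence

$$U\ge2\bar\mu^2(1-\bar\mu^{1/2})(1-|\cos w|)-C\bar\mu^{3/2}W_h.$$

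For small $\bar\mu$, every meson configuration thus has

$$E\ge(1-C\bar\mu^{3/2})\mathcal M_h+(1-\bar\mu^{1/2})^{1/2}(2-\sqrt2)\,\bar m.$$

Both meson masses equal $\mathcal M_h+(2-\sqrt2)\bar m+O(\bar m^{3/2})$. Together with (9), this gives (8). ∎

### Quantum multiquarks at weak coupling

We next show that binding also occurs when the quarks are treated quantum mechanically. When $e$ is much smaller than all quark masses, the leading description is nonrelativistic [8,9]. For charges $n_i=\pm1$ of total charge zero,

$$H=-\sum_i\frac{\partial_i^2}{2M_i}+\frac{e^2}2\int F(z)^2dz,\qquad F(z)=\sum_in_i\,\theta(z-x_i). \tag{11}$$

Annihilation is absent at this order. We remove the center of mass. The threshold $\Sigma$ is the least sum of ground-state energies over all splittings into two neutral clusters.

**Result 4.** *For the Hamiltonian (11):*

*(a) Every neutral system of four or more distinguishable constituents, of any masses, has a normalizable ground state strictly below $\Sigma$.*

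*(b) With two identical quarks and two identical antiquarks, there is no state below $\Sigma$.*

*(c) With identical quarks of mass $M$, and $\bar u,\bar d$ of mass $m$, the system $(QQ\bar u\bar d)$ has a bound state if $M\ge20m$.*

A similar dependence on statistics was found numerically in a one-dimensional model of diatomic molecules [15]. The proof of (a) extends to clusters the fact that a one-dimensional potential of zero mean binds [16].

*Proof.* We first show that any energy below $\Sigma$ implies a normalizable bound state. If $\mathcal N$ particles have diameter $D$, a gap longer than $D/\mathcal N$ divides them into a left and a right cluster. If these are neutral, their electric fields do not overlap, and $H\ge\Sigma$ on that region. If they are charged, the potential is at least $e^2D/2\mathcal N$.

These regions are open cones, so localization by a homogeneous partition of unity costs $O(D^{-2})$. Persson's theorem identifies the bottom of the essential spectrum with the limiting lowest energy of states supported outside a large ball [17]. The essential spectrum therefore starts at or above $\Sigma$. For a single meson the spectrum is discrete.

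(a) We use induction on the number of particles. Let the clusters $A,B$ realize $\Sigma$. They have ground states $\psi_A,\psi_B$, which are unique and positive, hence even under reflection. With $R$ the distance between their centers of mass,

$$H=H_A+H_B-\frac{\partial_R^2}{2M_R}+V,\qquad V=e^2\int F_AF_B\,dz,$$

where $M_R$ is their reduced mass. Since $F$ takes integer values, $\int|F|\le\int F^2$. It follows that $V\psi_A^2\psi_B^2$ is absolutely integrable. Its integral vanishes, because

$$\int V\,dR=e^2\int F_A\int F_B$$

and each dipole moment $\int F$ is odd under reflection.

Take $\Psi=\psi_A\psi_B\,\chi(R/L)+t\eta$. Here $\chi,\eta$ are real, smooth and compactly supported, and $\chi=1$ near zero. As $L\to\infty$,

$$\langle\Psi|H-\Sigma|\Psi\rangle\to2t\,\langle\eta|V\psi_A\psi_B\rangle+t^2\langle\eta|H-\Sigma|\eta\rangle.$$

Since $V\not\equiv0$, we can choose $\eta$ so that the first coefficient is negative. The sum is then negative for small $t>0$.

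(b) Let $X_1,X_2$ be the quark positions and $y_1,y_2$ the antiquark positions. Consider the region $\Omega=\{X_1<X_2,\ y_1<y_2\}$. Pair $X_i$ with $y_i$, and put $\xi_i=y_i-X_i$ and $R=X_2-X_1$. On $\Omega$ we have $H=h_1+h_2+V$, where the $h_i$ are meson Hamiltonians and

$$V=e^2\big[(\xi_1-R)_++(-\xi_2-R)_+\big]\ge0. \tag{12}$$

A wave function antisymmetric in both pairs vanishes on the boundary of $\Omega$. Restrict it to $\Omega$ and extend it by zero. Its mean energy is unchanged, and is at least $\inf(h_1+h_2)=\Sigma$.

(c) Choose units with $e^2=2$, $1/2M=\epsilon$ and $1/2m=1-\epsilon$, so that $\epsilon=m/(M+m)$. The meson Hamiltonian is $-\partial_\xi^2+|\xi|$. Its normalized ground state $\psi$ has energy $\lambda=1.01879\ldots$, where $-\lambda$ is the first zero of $\mathrm{Ai}'$.

On $\Omega$ take

$$\Psi=f(R)\,\psi(\xi_1)\psi(\xi_2),\qquad f(R)=\min(R,\ell).$$

Extend it antisymmetrically in the $X$'s and symmetrically in the $y$'s. A slow cutoff at large $R$ makes it normalizable at arbitrarily small cost.

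Let $\langle\cdot\rangle$ denote the average with weight $\psi(\xi_1)^2\psi(\xi_2)^2$, and let $\rho$ be the density of $\delta=\xi_1-\xi_2$. The region $\Omega$ is $R>0$, $\delta<R$. Integrating by parts on $\Omega$ gives

$$J\equiv\langle\Psi|H-2\lambda|\Psi\rangle_\Omega=\int_0^\infty\Big[2\epsilon f'^2\langle1_{\delta<R}\rangle+(1-\epsilon)f^2\rho'(R)+f^2\langle V1_{\delta<R}\rangle\Big]dR,$$

where the left side means the quadratic form on $\Omega$. The middle term comes from the boundary $y_1=y_2$.

The first term equals $2\epsilon\ell-\epsilon\langle\min(|\delta|,\ell)\rangle$. The second equals $-(1-\epsilon)\langle|\delta|1_{|\delta|<\ell}\rangle$.

On $\Omega$, the first part of (12) is nonzero only if $\xi_2>0$, and the second only if $\xi_1<0$. So $\langle V1_{\delta<R}\rangle\le2\langle(\xi_1-R)_+\rangle$. Write $s_j=\langle|\xi_1|^j\rangle$. Using $f\le R$, the third term is at most $s_4/12$.

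Jensen's inequality gives $\langle|\delta|\rangle\ge s_1$, and we have $|\delta|1_{|\delta|\ge\ell}\le\delta^4/\ell^3$. Therefore

$$J\le2\epsilon\ell-s_1+\frac{2s_4+6s_2^2}{\ell^3}+\frac{s_4}{12}. \tag{13}$$

For $\xi>0$, the function $P=\psi^2$ obeys $P'''=4(\xi-\lambda)P'+2P$, with $P'(0)=0$ and $P''(0)=-2\lambda P(0)$. Multiplying by $1,\xi,\dots,\xi^4$ and integrating, we find

$$s_1=\frac{2\lambda}3,\qquad s_2=\frac{4\lambda s_1+\lambda^{-1}}5,\qquad s_3=\frac{3+6\lambda s_2}7,\qquad s_4=\frac{12s_1+8\lambda s_3}9.$$

Thus $s_1>0.679$, $s_2<0.751$ and $s_4<1.89$. With $\ell=4$, (13) gives $J<8\epsilon-0.409$. This is negative for $\epsilon\le1/21$, that is, for $M\ge20m$. ∎

## 4 Conclusions and Outlook

In the soliton description of QED₂, we have determined the stability of every hadron without repeated flavors, for all masses and couplings. The only ones that are not bound are the balanced multiquarks, which sit exactly at threshold. The doubly heavy four-field state of Ref. [5] is therefore bound, while its $(Q\bar Q'q\bar q')$ state is one of the marginal exceptions. For the weak-coupling quantum Hamiltonian, even these exceptions bind.

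With identical heavy quarks the outcome depends on the light flavors. In the two-flavor theory $(QQ\bar q\bar q)$ does not bind. With a degenerate lightest doublet, the $(QQ\bar u\bar d)$ soliton always does. This agrees with the preference for $\bar u\bar d$ in four-dimensional QCD [3,4]. The absence of a critical mass ratio in Results 1 and 4(a), however, rests on one-dimensional arguments and should not be carried over to QCD₄.

Two questions remain open. One is the $(QQ\bar u\bar d)$ soliton for general unequal light masses, beyond the range of (8). The other is binding in the full quantum field theory at finite $e/m$, which neither of our two descriptions establishes. The constant 20 in Result 4(c) has not been optimized.
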